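# A Polynomial Model of Stable Graceful Exit in String Cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a local, covariant dilaton-gravity action with finitely many $\alpha'$ and loop corrections. We prove that every flat pre-big-bang solution that starts at sufficiently weak coupling, with sufficiently little radiation, completes a graceful exit. These solutions are geodesically complete. At every time their scalar and tensor perturbations are subluminal and free of ghost and gradient instabilities. Any nonzero amount of radiation eventually dominates and freezes the dilaton. We also prove that a restriction on the initial data is unavoidable: in a broad class of actions, the existence of an exit forces the existence of a singular pre-big-bang solution.

## I. INTRODUCTION

In the pre-big-bang scenario [1] the Universe leaves a weakly coupled, nearly flat state along the inflationary $(+)$ branch of dilaton gravity. It must later join the decelerated $(-)$ branch. The lowest order equations do not allow this [2]. An exit needs a branch change, followed by a violation of the null energy condition and a bounce in the Einstein frame [3].

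Brustein and Madden [4] gave the first complete model. Their $\alpha'$ corrections lead to the fixed point of Gasperini, Maggiore and Veneziano [5], and loop corrections with chosen coefficients then carry the solution to the $(-)$ branch. Their evidence was numerical, radiation was produced by a friction term without a Lagrangian, and perturbations were not examined. They also met singularity curves, on which the evolution breaks down. Later models used more general corrections [6], limiting curvature [7], or functions that encode all orders in $\alpha'$ on homogeneous backgrounds [8].

Stability has proved to be the main obstacle. The Gauss–Bonnet and $(\nabla\phi)^4$ terms of [4] are of Horndeski type. In such a theory, a complete flat bounce that approaches Einstein gravity at both ends has a ghost or gradient instability [9]. Theories beyond Horndeski avoid this conclusion [10,11].

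The closest result to ours is that of Mironov, Rubakov and Volkova [12]. Their bounce is stable and subluminal, also for nearby solutions and with radiation. However, its coefficients are transcendental functions of the scalar, the Lagrangian is meant to hold only near one trajectory, and the neighboring solutions are studied numerically. An et al. [13] extended the reconstruction method to a viable two-field ekpyrotic model.

We ask whether a *finite* expansion in $\alpha'$ and $e^\phi$ can give a stable exit throughout a weak coupling region. We show that it can.

- The action is polynomial. It has no potential, at most fourteen derivatives, and at most eleven loops.
- Every $(+)$ branch solution with sufficiently weak initial coupling and sufficiently little radiation exits, with a uniform bound on its curvature.
- All these solutions are complete, stable and subluminal. Those with radiation end in radiation domination with a constant dilaton.
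- No action in a class containing ours, and the potential-free second order models of [4], makes all $(+)$ branch solutions exit.

The two-stage mechanism is taken from [4,5]. Reconstruction, and the sign changes that evade the Horndeski obstruction, are taken from [10–12]. To our knowledge the polynomial model, the proof for the whole weak coupling region, and the last statement are new. As in [4], the coefficients are chosen and are not computed from string theory.

Section II constructs the action and an exact exit solution. Section III proves the global statements, and Section IV summarizes them. The appendix gives the covariant form of the action and derives the stability conditions.

## II. A POLYNOMIAL MODEL FOR EXIT COMPLETION

We use signature $(-+++)$ and units $16\pi\alpha'=1$. The two-derivative Lagrangian in the string frame is the usual one plus a one-loop term,

$$
\mathcal L_2=e^{-\phi}\left[R+(\nabla\phi)^2\right]+R-\tfrac23(\nabla\phi)^2 .
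$$

Put $s=e^\phi/(1+e^\phi)$ and $\epsilon=1-s$. Quantities without a label $S$ refer from now on to the Einstein metric $g=g_S/s$. In this frame

$$
\mathcal L_2=R-\tfrac12Z(\nabla\phi)^2,\qquad Z=\tfrac43-\tfrac{10}3\epsilon+3\epsilon^2\ge\tfrac{11}{27}.
$$

Define $v^2=-(\nabla\phi)^2$ and $x=v^2/(s\epsilon^2)=(1+e^\phi)^2v_S^2$. The full Lagrangian is

$$
\mathcal L=v^2A+vCK+G\,(K_{ij}K^{ij}-K^2)+B\,{}^{(3)}\!R+\left[(\nabla\chi)^2\right]^2. \tag{2.1}
$$

Here $K_{ij}$ and ${}^{(3)}\!R$ are the curvatures of the surfaces of constant $\phi$, and $A,C,G,B$ are polynomials in $(s,x)$. The last term describes an irrotational radiation fluid. It is conformally invariant, so it does not couple to the dilaton in either frame. The other terms belong to the quartic beyond-Horndeski family, which has no Ostrogradsky mode [14].

For a flat FRW metric and $v=\dot\phi>0$, let

$$
\ell=v^2A+3vHC-6GH^2,\qquad \pi=\ell_H,\qquad E=v\ell_v+H\ell_H-\ell .
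$$

The equations of motion are

$$
E+\rho=0,\qquad \dot\pi+3H\pi=3\ell+\rho,\qquad (a^3\ell_v)^{\displaystyle\cdot}=a^3\ell_\phi,\qquad \dot\rho=-4H\rho. \tag{2.2}
$$

For $v>0$ the third follows from the others. The first two give $\dot\pi=3v\ell_v+4\rho$.

The perturbations depend on $D=2x\partial_x$, $M=(1-D)B$, $\Theta=-E_H/12$, $\mu=4\rho/3$, and

$$
Q=\frac{G^2v^2}{4}\left(\ell_{vv}-\frac{\ell_{vH}^2}{\ell_{HH}}\right),\qquad
F=\Theta\,(GM)^{\displaystyle\cdot}-GM\dot\Theta+HGM\Theta-B\Theta^2 .
$$

We call a background *healthy* if

$$
G>B>0,\qquad \tilde F\equiv F-\tfrac14\mu M^2>0,\qquad Q-\tilde F>\tfrac38\mu(G-M)^2. \tag{2.3}
$$

The appendix shows that these inequalities exclude ghosts and gradient instabilities and put all squared speeds in $(0,1)$. This remains true where $\Theta=0$.

Let a prime denote $d/d\phi$, so that $s'=s\epsilon$. Put $y=H/v$, $\theta=\Theta/v$ and $\kappa=v'/v$. A hat means division by $v$ for $\pi$, and by $v^2$ for $\ell,E,Q,F$. With $D$ acting at fixed $y$,

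$$
\begin{aligned}
\hat\ell&=A+3yC-6Gy^2, & \hat E&=(1+D)\hat\ell,\\
\hat\pi&=3C-12Gy, & \theta&=y(1+D)G-\tfrac14(1+D)C,\\
\hat Q&=\tfrac14G^2(2+D)\hat E+3G\theta^2,\quad & \hat F&=\theta(GM)'-GM\theta'+(y-\kappa)GM\theta-B\theta^2 .
\end{aligned} \tag{2.4}
$$

In the rest of this section $\rho=0$. The equations of motion are then

$$
\hat E=0,\qquad \hat\pi'+(\kappa+3y)\hat\pi=3\hat\ell. \tag{2.5}
$$

**Classical corrections.** At tree level $s=0$ in the coefficients, and $x=e^{-\phi}v^2$. Set $y_*=1/\sqrt{12}$, $b=1/25$, $c=1-1/\sqrt3$, and

$$
\begin{gathered}
G_0=1+15x^2,\qquad B_0=1-\tfrac12x^2,\qquad T=1+bx+4x^2,\\
Y=-y_*(1+bx-x^2),\qquad \tau=y_*G_0T .
\end{gathered}
$$

Since $(1+D)x^j=(1+2j)x^j$, the equations

$$
(1+D)C_0=4\left[Y(1+D)G_0+\tau\right],\qquad (1+D)A_0=-6Y^2(1+D)G_0-12\tau Y
$$

define polynomials $C_0=O(x^2)$ and $A_0=\frac12+\frac b3x+O(x^2)$, of degrees four and six. With this choice

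$$
\hat E=12\tau\,(y-Y)-6(y-Y)^2(1+D)G_0 .
$$

Thus $y=Y(x)$ solves the constraint, with $\theta=-\tau$. At $x=0$ it is the $(+)$ branch, $\dot\phi_S=(3+\sqrt3)H_S$. Along this curve

$$
(1+D)\hat\pi=12(\tau-G_0DY)=12y_*m,\qquad m=G_0(1+3bx).
$$

At fixed $\phi$, the condition $dE=0$ gives

$$
d\ell_v=-y\,d\pi,\qquad \hat Q=-\tfrac14G\theta\,\frac{d\pi}{dv}.
$$

The second relation yields $\hat Q=3\tau^2m/T$. To find the flow, write $x'=2x\nu$, so that $\kappa=\frac12+\nu$. The equation $\pi'=3\ell_v$ becomes $12y_*mv\,\nu=3\ell_v-\pi/2$. The right side vanishes at $v=0$, and its differential at fixed $\phi$ is $-3(Y+\frac16)\,d\pi$. With $u=\sqrt x$ we obtain

$$
\nu=\frac{3y_*}{u\,m}\,I(u),\qquad I(u)=\int_0^u(c+bx-x^2)\,m\,du . \tag{2.6}
$$

The integrand changes sign once, from positive to negative. We have $c+b<\frac7{15}$ and $\int_0^1(\frac7{15}-x^2)G_0\,du=0$. The extra factor $1+3bx$ is increasing, so $I(1)<0$. Hence $\nu$ has exactly one zero $x_0\in(0,1)$, and the integrand is negative there. In particular $x_0^2>c$, and

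$$
-\tfrac16<y_0\equiv Y(x_0)<0,\qquad \tau_0\equiv\tau(x_0)>5.5 . \tag{2.7}
$$

The solution rises from $x=0$ to the fixed point $x_0$, where the linearized flow has eigenvalue $-(\frac12+3y_0)<0$. The branch change, at $y=-\frac16$, occurs on the way.

We next check stability. Here $M=1+\frac32x^2$, and (2.4) gives

$$
\frac{T\hat F}{\tau^2}=\frac{\nu}{y_*}\frac WT+(1+\sqrt3+bx-x^2)M-B_0T, \tag{2.8}
$$

where

$$
W=(M-DM)T+M\,DT=1+3bx+\tfrac{31}2x^2-\tfrac32bx^3+6x^4>0 .
$$

On $[0,x_0]$ the first term of (2.8) is nonnegative. The second is at least $2.7$, while $B_0T\le(1-\frac12x^2)(1.04+4x^2)<2.6$. Hence $\hat F>0$.

For an upper bound, note that $m$ increases, so $\nu/y_*\le3(c+bx)$. Also $W\le T(1+2bx+12x^2)$. The three terms of (2.8) are therefore at most

$$
3c+5.6\,bx+17x^2,\qquad 1+\sqrt3+bx+4.2\,x^2,\qquad -1+\tfrac12x^2 .
$$

Since $3c+\sqrt3=3$, for $0<x\le x_0$ we find

$$
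\frac{T\hat F}{\tau^2}\le3+7bx+22x^2<3m=\frac{T\hat Q}{\tau^2}.
$$

Also $G_0>B_0>0$ there. The entire approach to the fixed point is healthy.

**Loop corrections.** Put $z=x/x_0$ and $\gamma=\epsilon\,(b\epsilon/3+s/x_0)$. The model is

$$
\begin{aligned}
A&=\tfrac12Z+\gamma x+\epsilon^2\left(A_0-\tfrac12-\tfrac b3x\right)+s\epsilon^2z^3\left[f_0+f_1(z-1)+\Lambda_2(z-1)^2\right],\\
C&=\epsilon^2C_0+s\epsilon^2f_2\,z^3(z-1),\\
G&=1+15\epsilon^2x^2,\\
B&=1-\tfrac12\epsilon^2x^2+\tfrac12\Lambda_1s\epsilon^2z^3(z-1).
\end{aligned} \tag{2.9}
$$

Here $\Lambda_1,\Lambda_2$ are constants. We choose the polynomials $f_i(s)$ so that the curve

$$
\Gamma:\qquad x=x_0,\qquad y=\bar y\equiv\frac{1+\epsilon}3+\left(y_0-\frac23\right)\epsilon^2
$$

is an exact solution, along which

$$
\theta=\bar\theta\equiv\frac{1+\epsilon}3-\lambda\epsilon^2,\qquad \lambda=\tau_0+\frac23>6 .
$$

On $\Gamma$ we have $\kappa=\frac32\epsilon-1$, and $\hat\pi$ does not depend on the $f_i$ or $\Lambda_i$. Let a star denote evaluation on $\Gamma$ with these set to zero. By (2.4) and (2.5), the requirements are

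$$
\begin{aligned}
s\epsilon^2f_2&=2(\theta^*-\bar\theta),\\
3s\epsilon^2f_0&=\hat\pi'+(\kappa+3\bar y)\hat\pi-3\hat\ell^*,\\
s\epsilon^2(7f_0+2f_1+6\bar yf_2)&=-\hat E^* .
\end{aligned} \tag{2.10}
$$

The right sides are polynomials in $s$ of degree at most six. They vanish at $s=0$, because $\Gamma$ starts at the fixed point. Modulo $\epsilon^2$,

$$
\gamma x_0=\epsilon,\qquad \theta^*=\bar\theta,\qquad \hat E^*=0,\qquad \hat\pi=-4(1+\epsilon),\qquad \hat\pi'+(\kappa+3\bar y)\hat\pi=3\hat\ell^*=-6\epsilon .
$$

So the right sides are divisible by $s\epsilon^2$, and (2.10) defines polynomials $f_i$.

In string time, $\Gamma$ is

$$
e^\phi+\phi=\sqrt{x_0}\,t_S,\qquad H_S=\sqrt{x_0}\,\epsilon\left(\bar y+\tfrac12\epsilon\right).
$$

It leaves the fixed point, bounces in the Einstein frame at $\bar y=0$, and reaches the $(-)$ branch $y=\frac13$.

The constants $\Lambda_i$ do not change this solution, and we use them to make it healthy. On $\Gamma$, the constant $\Lambda_1$ leaves $B$ fixed and shifts $M$ by $-\Lambda_1s\epsilon^2$. Therefore

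$$
\hat F=\hat F\big|_{\Lambda_1=0}+\Lambda_1s\epsilon^2G\,(\bar\theta'-\bar\theta L), \tag{2.11}
$$

where

$$
L=\frac{(s\epsilon^2G)'}{s\epsilon^2G}+\bar y-\kappa=-\frac23+\frac{11}6\epsilon-\left(\frac23-y_0\right)\epsilon^2-2s\left(1-\frac1G\right).
$$

We claim that $\bar\theta'-\bar\theta L>0$ for $0<s<1$. Note that

$$
\bar\theta'=s\epsilon\left(2\lambda\epsilon-\tfrac13\right)=s\left[\tfrac13(2+\epsilon)-2\bar\theta\right].
$$

Suppose first that $\bar\theta\ge0$. Then $\epsilon<0.27$ and $L<-\frac16$. If $\epsilon>1/(6\lambda)$, then $\bar\theta'>0$ and the claim follows. Otherwise $\bar\theta\ge\frac13$ and $\bar\theta'>-\frac1{108}$, which also suffices.

Suppose next that $\bar\theta<0$. Then

$$
\bar\theta'-\bar\theta L=\tfrac13s(2+\epsilon)+|\bar\theta|(L+2s).
$$

By (2.7), $L+2s\ge s\left[2/G-(4-7\epsilon)/6\right]$. This is positive, because $(1+15\epsilon^2)(4-7\epsilon)<9$ on $[0,1]$. The claim is proved.

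The first term of (2.11) is positive at $s=0$ and equals $\frac13$ at $s=1$. Hence $\hat F>0$ on all of $[0,1]$ once $\Lambda_1$ is large enough. Fix such a value.

Near $s=1$,

$$
\hat F=\tfrac13+\tfrac16\epsilon+O(\epsilon^2),\qquad \hat Q=\tfrac13+\tfrac{13}6\epsilon+O(\epsilon^2).
$$

Thus $(\hat Q-\hat F)/\epsilon$ is a polynomial that is positive at both endpoints. The constant $\Lambda_2$ adds $2\Lambda_2G^2s\epsilon$ to it and does not affect $\hat F$. We fix $\Lambda_2$ so large that it is positive on $[0,1]$. Finally, $G>B>0$ on $\Gamma$ for $s<1$. The exact exit is therefore healthy.

## III. TRANSITION TO RADIATION DOMINATION FROM WEAK COUPLING

The solution $\Gamma$ contains no radiation and begins at the fixed point. We now show that it governs all sufficiently weakly coupled solutions.

**Theorem 1.** *Take the model (2.9) with $\Lambda_1,\Lambda_2$ as above. For every $x_i\in(0,x_0)$ there is a $\delta>0$ with the following property. Consider any flat FRW data with*

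$$
x=x_i,\qquad 0<s\le\delta,\qquad 0\le\rho/v^2\le\delta,
$$

*and with $y$ the root of the constraint near $Y(x_i)$. Then:*

1. *The solution is healthy at all times, and is causally geodesically complete in both frames.*
2. *$v_S$, $H_S$ and $dH_S/dt_S$ are bounded uniformly over these solutions.*
3. *If $\rho=0$, the solution runs from the $(+)$ branch vacuum to the $(-)$ branch.*
4. *If $\rho>0$, then $\rho/6H^2\to1$, $Ht\to\frac12$, and $\phi$ has a finite limit as $t\to+\infty$.*

The proof has three parts. We treat the low energy region first, then the two ends of the evolution, and then the passage between them.

**Low energy estimates.** Put

$$
u=\sqrt x,\qquad h=\frac H{\sqrt s\,\epsilon},\qquad \eta=u^2+h^2,\qquad \Omega=\frac\rho{6H^2}.
$$

By (2.9),

$$
\frac{\ell}{s\epsilon^2}=\tfrac12Zu^2+\gamma u^4-6h^2+\epsilon^2u^4\,O(\eta),
$$

where the remainder is a polynomial. The quantities $G-1$, $B-1$ and $M-1$ are $O(\epsilon^2u^4)$.

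Consider the region where $\eta\le4$, $\rho\ge0$ and $\epsilon\eta$ is small. All estimates below are uniform there. The constraint gives $v=O(|H|)$, and the Hessian of $\ell$ in $(v,H)$ is close to $\mathrm{diag}(Z,-12)$. Solving (2.2) gives

$$
\begin{aligned}
12H^2(1-\Omega)&=Zv^2\,[1+O(\epsilon\eta)],\\
\dot H&=-(3-\Omega)H^2+O(\epsilon\eta\,v^2),\\
\dot v/v&=-3H+O\big((s\epsilon+\epsilon\eta)|H|\big).
\end{aligned} \tag{3.1}
$$

In particular, a time derivative preserves the factor $\epsilon^2u^4$ in each remainder and costs a factor $O(|H|)$.

Both $H$ and $-\pi/12$ differ from $\Theta$ by $O(\epsilon^2u^4|H|)$. Hence

$$
F=\frac{\dot\pi}{12}+O(\epsilon^2u^4H^2)=\frac{v\ell_v+\mu}4+O(\epsilon^2u^4H^2).
$$

Since $u^4H^2\le x\eta v^2$, we obtain

$$
\frac{\tilde F}{v^2}=\frac{Z+4\gamma x}4+O(\epsilon^2x\eta),\qquad
\frac Q{v^2}=\frac{Z+12\gamma x}4+O(\epsilon^2x\eta).
$$

The term $\mu(G-M)^2/v^2$ is also $O(\epsilon^2x\eta)$. The leading difference is $2\gamma x\ge\frac23b\epsilon x$, which dominates all errors when $\epsilon\eta$ is small. So the scalar conditions in (2.3) hold for every radiation fraction.

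For tensors, $B>0$ in this region, and

$$
G-B=\tfrac12\epsilon^2x^2\left[31-\Lambda_1s\,z(z-1)/x_0^2\right].
$$

This is positive for $0<z\le z_1$, with some fixed $z_1>1$.

**The two ends.** Suppose a solution is close to $\Gamma$ at $s=s_1$, with $s_1$ close to one. Then $h$ is close to $\sqrt{x_0}/3$ and $Z=\frac43+O(\epsilon)$. While the solution remains in the low energy region, (3.1) gives

$$
\frac{d\ln h}{dt}=\frac{\dot H}H-\frac{1-3s}2\,v=H\left[-3+\Omega+3\sqrt{1-\Omega}\right]+O(\epsilon v).
$$

The bracket is nonpositive, and $\int\epsilon v\,dt\le-\ln s_1$. Thus $h$ can grow only by a factor arbitrarily close to one. Also $u\le3h\,[1+O(\epsilon)]$. For $s_1$ close enough to one, the solution therefore never leaves the low energy region and always has $z<z_1$.

We then have $-3.1<\dot H/H^2<-1.9$. The solution exists for all later times, $H$ is comparable to $1/t$, and $a\to\infty$.

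If $\rho=0$, then $v$ is comparable to $H$. Hence $\phi\to\infty$ and $y\to\frac13$.

If $\rho>0$, then $d\ln v/d\ln a<-2.9$, while $\rho\propto a^{-4}$. Hence $\Omega\to1$ and $v/H=O(a^{-0.9})$. It follows that $\phi=\int(v/H)\,d\ln a$ converges and that $Ht\to\frac12$.

Now start with $H<0$ and with $s$ and $\eta$ small. Here $Z=1+O(s)$, and

$$
\frac{d\ln|h|}{dt}=|H|\left[3-\Omega-\sqrt{3(1-\Omega)}+O(s+\eta)\right]\ge|H|,
$$

because $3-\Omega-\sqrt{3(1-\Omega)}\ge\frac54$. Toward the past both $s$ and $|h|$ decrease, and $u=O(|h|)$. The solution again stays in the low energy region. It exists for all earlier times, and $a\to\infty$.

If $\rho=0$, then $y\to-y_*$ and $\phi\to-\infty$, which is the $(+)$ branch vacuum. In this case

$$
a=|t|^{1/3+o(1)},\qquad s=|t|^{-2/\sqrt3+o(1)}. \tag{3.2}
$$

If $\rho>0$, the argument used for the future shows that $\phi$ has a finite past limit. As in the lowest order theory, a radiation-dominated contraction then precedes the dilaton-driven stage.

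**The passage.** Wherever $G>0$ and $\hat Q>0$, equations (2.2) can be solved for $\dot v$ and $\dot H$. With $\phi$ as time they define a smooth autonomous flow in $(s,x,y)$, which extends smoothly to $s=0$. The radiation variable $r=\rho/v^2=-\hat E$ obeys

$$
r'=-(4y+2\kappa)\,r .
$$

Near the fixed point $\hat E_y=12\tau_0\neq0$, so we may use $(s,x,r)$ as coordinates. The linearized flow is triangular, with eigenvalues

$$
1,\qquad -\left(\tfrac12+3y_0\right),\qquad -(1+4y_0).
$$

By (2.7) the last two are negative. The fixed point is thus a hyperbolic saddle. Its stable manifold contains the tree-level arc, and $\Gamma$ is the half of its unstable manifold with $s>0$.

Choose $s_1$ as above, and choose $x_-<x_i$ small enough for the past estimate. Consider the compact set formed by the tree-level arc $x_-\le x\le x_0$ and the part of $\Gamma$ with $s\le s_1$. The hatted inequalities (2.3) are strict on this set, so they hold in a neighborhood of it.

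For small $\delta$, continuous dependence on the data keeps the solution in this neighborhood from $x=x_-$ until it is close to the saddle. By the Hartman–Grobman theorem it then leaves the saddle along $\Gamma$. Continuous dependence keeps it close to $\Gamma$ up to $s=s_1$. The estimates for the two ends now apply, which proves health at all times and statements 3 and 4.

Statement 2 follows from $v_S=\epsilon u$ and $H_S=\epsilon(h+\epsilon u/2)$. We use compactness in the middle and (3.1) at the ends.

A flat FRW metric is causally complete if $\int\min(1,a)\,dt$ diverges at both ends. This holds in the Einstein frame. It also holds in the string frame at any end where $s$ has a positive limit. In the remaining case (3.2), the integral is $\int s\,a\,dt$. It diverges because $\frac13-\frac2{\sqrt3}>-1$. This completes the proof. ∎

The time spent near the saddle diverges as the initial coupling tends to zero. The theorem therefore covers string phases of arbitrarily long duration.

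**Singularity curves cannot be avoided.** One might hope that a better action would remove all restrictions on the initial data. Consider any smooth reduced Lagrangian of the form

$$
\ell(\phi,v,H)=\tfrac12Z(\phi)v^2-6H^2+O\big((|v|+|H|)^3\big),\qquad Z>0,
$$

for which $E(\phi,0,H)=0$ only at $H=0$. This includes (2.9), and the Gauss–Bonnet and $(\nabla\phi)^4$ models of [4] without a potential.

Set $\rho=0$. Call a point of the constraint surface *regular* if $v>0$ and

$$
\Delta=\ell_{vv}\ell_{HH}-\ell_{vH}^2\ne0 .
$$

The singularity curves of [4] are the zeros of $\Delta$.

**Theorem 2.** *At $\phi=\phi_i$, take an arc of regular initial data that starts from $v=H=0$ along the contracting branch. Suppose that one of its points gives a regular solution which reaches the expanding low energy branch at $\phi=\phi_f$. Then an earlier point of the arc gives a solution along which, at finite $\phi\le\phi_f$, either $(v,H)$ is unbounded or $\Delta$ comes arbitrarily close to zero.*

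*Proof.* We have $\partial(E,\pi)/\partial(v,H)=v\Delta$. So $(\phi,\pi)$ are local coordinates on the regular set, and the motion there obeys the single equation $\pi'=3\ell_v$.

Near $v=H=0$ the constraint has two branches, with $\pi\simeq-12H$ and $|\pi'|\le\mathrm{const}\,|\pi|$, uniformly on $[\phi_i,\phi_f]$. Thus a bounded solution cannot approach $v=0$ within this interval. If the conclusion failed, every solution in question would therefore extend regularly to $\phi_f$.

Along the initial arc, $\pi(\phi_i)$ increases from zero. The variational equation gives

$$
\frac{\partial\pi(\phi_f)}{\partial\pi(\phi_i)}=\exp\int_{\phi_i}^{\phi_f}3\,\frac{\partial\ell_v}{\partial\pi}\,d\phi>0 .
$$

The low energy bound shows that $\pi(\phi_f)\to0^+$ as $\pi(\phi_i)\to0^+$. Hence $\pi(\phi_f)>0$ for all the data in question. But $\pi<0$ on the expanding low energy branch, which is a contradiction. ∎

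Multivalued Lagrangians and models with extra multiplier fields, such as those in [7,8], lie outside these hypotheses.

## IV. SUMMARY AND CONCLUSIONS

A finite expansion in $\alpha'$ and the string coupling can produce a complete, stable and subluminal graceful exit. It does so for all data in a weak coupling region, and any nonzero amount of radiation in that region ends by freezing the dilaton. Theorem 2 shows that the singular solutions encountered in [4] are a necessary feature of this type of model.

The only four-derivative term in our Einstein-frame action is $\gamma(\nabla\phi)^4/(s\epsilon^2)$. Its coefficient is positive at every coupling, which is the sign required by analyticity in the absence of gravity [15]. The negative one-loop coefficient used in [4] is therefore not needed for an exit.

The results have definite limits.

- The action is not derived from a string compactification. We have not estimated its strong coupling scale or the effect of omitted higher orders.
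- Stability here means linear stability at short wavelengths about flat FRW. We do not treat anisotropy or the observed spectrum, both of which are addressed in [13].
- Radiation is part of the initial data. The dilaton remains massless, and its final value depends on those data.
- Subluminality is proved with a radiation fluid. An additional rolling scalar with luminal sound speed would spoil it, as it does generally beyond Horndeski [16].

Whether string theory supplies corrections of the required kind remains open.

## APPENDIX: COVARIANT TERMS AND PERTURBATION EQUATIONS

Write $\phi_\mu=\nabla_\mu\phi$ and $\phi_{\mu\nu}=\nabla_\mu\nabla_\nu\phi$. The unit normal $-\phi_\mu/v$ gives

$$
\begin{aligned}
v^3K&=-v^2\Box\phi-\phi^\mu\phi^\nu\phi_{\mu\nu},\\
v^4(K^2-K_{ij}K^{ij})&=v^2\left[(\Box\phi)^2-\phi_{\mu\nu}\phi^{\mu\nu}\right]+2\left[\Box\phi\,\phi^\mu\phi^\nu\phi_{\mu\nu}-\phi^\mu\phi_{\mu\nu}\phi^{\nu\rho}\phi_\rho\right],\\
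v^2\left({}^{(3)}\!R+K^2-K_{ij}K^{ij}\right)&=(2R^{\mu\nu}-Rg^{\mu\nu})\phi_\mu\phi_\nu .
\end{aligned}
$$

The functions $C$, $G-1$ and $B-1$ are divisible by $x^2$, and the constant parts of $G$ and $B$ give $R$ up to a divergence. So (2.1) is a covariant polynomial in the curvature and the derivatives of $\phi$.

Under the change to the string frame,

$$
K^i{}_j=\sqrt s\left(K_S{}^i{}_j-\tfrac12\epsilon v_S\delta^i_j\right).
$$

A term $P(s)x^j$ in one of $A,C,G,B$ acquires the coefficient $e^{-\phi}(1+e^\phi)^{2j+1}P(s)$, with at most one extra factor $\epsilon$ for each $K$. This is $e^{-\phi}$ times a polynomial in $e^\phi$ provided that

$$
\deg P\le2j+1\ \text{ in }A\text{ and }B,\qquad \deg P\le2j\ \text{ in }C,\qquad \deg P\le2j-1\ \text{ in }G .
$$

All corrections in (2.9) meet these bounds. For $j\ge2$ the factor $\epsilon^2$ limits the loop order to $2j-1$, and the $\gamma$ term has at most two loops. Since $j\le6$, there are at most fourteen derivatives and eleven loops.

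Tensor perturbations $t_{ij}$ have the Lagrangian $\frac14a^3[G\dot t_{ij}^2-B(\partial t_{ij})^2/a^2]$. This gives the first condition in (2.3). Vector modes do not propagate.

For scalars we take $\delta\phi=0$, lapse $1+n$, shift $\partial_i\psi$, spatial metric $a^2e^{2\zeta}\delta_{ij}$, and $\delta\chi=\dot\chi\sigma$. Let $\bar k=k/a$ be the physical wave number. Expanding (2.1) and using (2.2) gives the standard quadratic action (compare [12]):

$$
\begin{aligned}
\frac{L}{a^3}={}&-6G\dot\zeta^2+12\Theta n\dot\zeta+\tfrac12Sn^2-\bar k^2\psi J+4\bar k^2Mn\zeta+2\bar k^2B\zeta^2\\
&+\tfrac32\mu(\dot\sigma-H\sigma-n)^2-\tfrac12\mu\bar k^2\sigma^2-3\mu\sigma\dot\zeta .
\end{aligned}
$$

Here

$$
J=4G\dot\zeta-4\Theta n+\mu\sigma,\qquad S=v^2\ell_{vv}+2vH\ell_{vH}+H^2\ell_{HH}.
$$

The usual reduction divides by $\Theta$, which vanishes during the exit. This crossing is known to be harmless [11,17]. The following reduction is uniform through it.

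The constraint is $J=0$, so a term proportional to $J^2$ may be dropped. The first three terms and the last term then become

$$
\frac{2Q}{G^2}n^2-\frac{3\mu\Theta}G\,n\sigma+\frac{3\mu^2}{8G}\sigma^2 .
$$

Introduce the fluid momentum $p_\sigma$ and eliminate $n$. This gives

$$
\frac L{a^3}=-4\bar k^2G\psi\dot\zeta+p_\sigma(\dot\sigma-H\sigma)-\mathcal H,
$$

$$
\mathcal H=\frac{G^2}{8Q}\left[4\bar k^2(\Theta\psi+M\zeta)-p_\sigma-\frac{3\mu\Theta\sigma}G\right]^2+\frac{p_\sigma^2}{6\mu}+\bar k^2\left(\mu\sigma\psi-2B\zeta^2+\tfrac12\mu\sigma^2\right)-\frac{3\mu^2\sigma^2}{8G}.
$$

If $F>0$, then $\Theta$ and $M$ cannot vanish together. We may therefore substitute

$$
\psi=-M\xi+\frac{\Theta\Psi}{\Theta^2+M^2},\qquad \zeta=\Theta\xi+\frac{M\Psi}{\Theta^2+M^2}.
$$

After an integration by parts, the momentum of $\xi$ per unit volume is $p_\xi=-4\bar k^2G\Psi$. The terms in $\bar k^2\xi^2$ combine to give $F$. The principal Hamiltonian is

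$$
\mathcal H_0=\frac{(p_\xi+Gp_\sigma)^2}{8Q}+\frac{p_\sigma^2}{6\mu}+\bar k^2\left[2\tilde F\xi^2+\tfrac12\mu(\sigma-M\xi)^2\right].
$$

It is positive definite when $Q>0$ and $\tilde F>0$. On a compact time interval the remaining terms are $O(\mathcal H_0/k)$, and the explicit time derivative of the Hamiltonian is $O(\mathcal H_0)$. Gronwall's inequality then bounds the growth of the mode energy uniformly for large $k$.

The squared speeds are the eigenvalues of the gradient form in brackets, taken relative to the kinetic form $2Q\xi^2+\frac32\mu(\sigma-G\xi)^2$. Minimizing the kinetic form minus the gradient form over $\sigma$ leaves

$$
2\left[Q-\tilde F-\tfrac38\mu(G-M)^2\right]\xi^2 .
$$

Both speeds are therefore below one exactly when the last condition in (2.3) holds. Without radiation the fluid variables are absent, and $c_S^2=F/Q$.
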